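# Asymptotics for self-gravitating scalar perturbations from a neighborhood of the bifurcation sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelopoulos, Aretakis and Gajic showed that, on a fixed stationary black hole of mass $M$, the coefficient in Price's law is proportional to $MG$. Here $G$ is a gradient flux of the Cauchy data with a boundary term on the bifurcation sphere. We extend this result to the nonlinear Einstein–Maxwell–scalar field system in spherical symmetry, where the coefficient $I$ is defined by an integral of the solution along null infinity. For compactly supported data of any size outside a marginally trapped sphere, we prove that
$$|I-M_0G|\le C\,(M_i-M_0)\,\|\nabla\phi\|_{L^1}.$$
Here $M_i$ is the ADM mass, $M_0$ is the mass of the sphere, and $C$ depends only on a bound for $M_i/M_0$ and on the charge-to-radius ratio. The order of the error is optimal. As a consequence, all nontrivial data with $\phi=0$, nonnegative time derivative and small $M_i-M_0$ have an exact $v^{-3}$ tail. We also show that self-gravitation produces this tail for time-symmetric data whose linear coefficient vanishes.

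## 1. Introduction

### 1.1 Introduction and background

The late-time behavior of solutions to
$$\Box_g\psi=0\tag{1.1}$$
outside a black hole determines the signal seen by distant observers and the strength of the singularity inside. Price [18] predicted that compactly supported data leave a $t^{-3}$ tail. On Schwarzschild and sub-extremal Reissner–Nordström, Angelopoulos, Aretakis and Gajic [1] proved that
$$\psi\sim-8I\,v^{-3}\ \text{ at bounded radius},\qquad r\psi|_{\mathcal I^+}\sim-2I\,U^{-2}.\tag{1.2}$$
Here $v$ and $U$ are advanced and retarded time, and $I$ is the time-inverted Newman–Penrose (TINP) constant. In [2] they computed $I$ for data on $\{t=0\}$, which contains the bifurcation sphere $S_{\rm BF}$:
$$I=MG,\qquad G=\frac1{4\pi}\int_{S_{\rm BF}}\psi\,r^2d\omega+\frac1{4\pi}\int_{\{t=0\}}n\psi\,d\mathrm{vol},\tag{1.3}$$
where $n$ is the future unit normal. Thus the data alone decide whether the tail is present.

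Explicit coefficients have since been found for higher modes and on Kerr [3, 4, 12]. Aretakis [5] recently extended (1.3) to data with power-law behavior at spatial infinity. These results use stationarity. On dynamical backgrounds, tails have been derived in [16, 10], with coefficients that involve the solution along null infinity.

### 1.2 The tail constant of a self-gravitating field

Consider spherically symmetric solutions of
$$\mathrm{Ric}-\tfrac12g\operatorname{tr}\mathrm{Ric}=2\big(T^{\phi}+T^{F}\big),\qquad\Box_g\phi=0,\qquad dF=d{*F}=0.\tag{1.4}$$
Dafermos and Rodnianski [8] proved the upper bound $v^{-3+\epsilon}$ for large data. Luk and Oh [14, 15] identified the constant that replaces the TINP constant. Up to sign, it is the case $\psi=\phi$ of
$$I[\psi]=\int_{\mathcal I^+}M(U)\,\Phi(U)\,dU,\qquad\Phi=r\psi|_{\mathcal I^+},\tag{1.5}$$
where $M(U)$ is the Bondi mass. They proved that $I[\phi]\ne0$ generically, by adding a small distant pulse to a given solution and establishing stability in weighted $C^1$ norms. Using [16], Gautam [11] proved that $\phi$ has a $v^{-3}$ tail along the horizon with coefficient proportional to $I[\phi]$.

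To evaluate (1.5) one must first solve (1.4). The argument for (1.3) breaks down in two places: the Bondi mass decreases, and the horizon grows. To our knowledge, no counterpart of (1.3) with a uniform error bound was available for (1.4).

### 1.3 Overview of the main results

Let $\delta=M_i-M_0$ be the deficit in the Penrose inequality for the inner boundary of the data. We prove
$$\boxed{\,|I-M_0G|\le C\,\delta\,N\,}$$
where $N$ is the $L^1$ norm of the gradient of the data. No smallness is assumed, and $C$ involves no higher derivatives, no decay norms and no support radius. The estimate applies to $\phi$ and to every spherically symmetric test field. For $\delta=0$ it reduces to (1.3). We draw two conclusions.

1. *Data with a sign.* If $\phi=0$ and $n\phi\ge0$ initially, then $G=N$. Smallness of $\delta$ therefore forces an exact $v^{-3}$ tail, whatever the shape of the data.
2. *Time-symmetric data.* If $n\phi=0$ and $\phi$ vanishes near $S_{\rm BF}$, the linear field decays faster than $v^{-3}$ [19, 2]. We show that this fails for (1.4), by computing $I$ for distant pulses. The result is a cubic expression of the kind found around Minkowski space, by formal perturbation theory, by Bizoń, Chmaj and Rostworowski [6]. It also shows that the error $\delta N$ is attained.

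The main step is an $L^1$-in-time bound for the Riemann function of (1.1), uniform over all spacetimes with a given mass ratio. A Morawetz identity for the Hawking mass splits time into boundedly many intervals. Each interval is either short or has geometry close to a single Reissner–Nordström metric. On the latter intervals we use the Wiener algebra method of one-dimensional scattering theory, as in [9].

The same bound yields (1.2), by a dyadic iteration in the spirit of [8]. For $\psi=\phi$ and nonzero charge, Gautam's asymptotics [11] have a better remainder than ours. We include a proof so as to cover test fields and zero charge. All results are restricted to spherical symmetry, and $C$ is not computed.

### 1.4 Relation to strong cosmic censorship

Consider smooth, compactly supported, future-admissible two-ended data with nonzero charge. If $I[\phi]\neq0$ at both ends, the development is $C^2$-future-inextendible [14, 15] and exhibits mass inflation [11]. Theorem 1.3 below, applied at each end to $\phi$ or $-\phi$, gives a sufficient condition for these conclusions that can be checked on the data.

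### 1.5 The main theorems

We consider smooth, spherically symmetric data for (1.4), with charge $\mathbf e$, on a spacelike hypersurface $\Sigma\cong[0,\infty)\times\mathbb S^2$ with boundary $S$. We assume:

* $S$ is marginally outer trapped, with area radius $r_0>|\mathbf e|$. It may be a bifurcation sphere.
* On $\Sigma\setminus S$, the radius increases along outgoing and decreases along ingoing null directions, with nonzero derivative.
* The data for $\phi$ are compactly supported, possibly up to $S$. Outside a compact set, $\Sigma$ is a static slice of Reissner–Nordström with mass $M_i$.

Set
$$M_0=\tfrac12\big(r_0+\mathbf e^2/r_0\big),\qquad\delta=M_i-M_0\ge0,\qquad r_+(m)=m+\sqrt{m^2-\mathbf e^2}.$$
The event horizon $\mathcal H^+$ meets $\Sigma$ in a sphere $S_{\mathcal H}$, which lies in the collar $\Sigma_c=\Sigma\cap\{r\le r_+(M_i)\}$. The exterior region $\mathcal E$ and the coordinates $U,v$ are defined in Section 2.

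Let $\psi$ be any smooth, spherically symmetric solution of (1.1) on the development, with compactly supported data. The choice $\psi=\phi$ is allowed. For a sphere $p\subset\Sigma$, let $\Sigma_p$ be the part of $\Sigma$ outside $p$. Define
$$G_p=r^2\psi|_p+\frac1{4\pi}\int_{\Sigma_p}n\psi\,d\mathrm{vol},\qquad N(\Sigma')=\frac1{4\pi}\int_{\Sigma'}\max\big(|n\psi|,|\nabla^\Sigma\psi|\big)\,d\mathrm{vol}.$$
We abbreviate $G=G_{S_{\mathcal H}}$ and $N=N(\Sigma_{S_{\mathcal H}})$. Fix any $\Lambda\ge M_i/r_0$. In the theorems, $C$ depends only on $\Lambda$ and $|\mathbf e|/r_0$.

**Theorem 1.1 (Integrability of the radiation field and the tail).** *We have*
$$\int_{\mathcal I^+}|\Phi|\,dU+r_0\sup_{\mathcal E}|r\psi|\le CN.\tag{1.6}$$
*Moreover, $\Phi=(-2I[\psi]+o(1))U^{-2}$ as $U\to\infty$. As $v\to\infty$, we have $\psi=(-8I[\psi]+o(1))v^{-3}$, uniformly on regions of bounded $r$ in $\mathcal E\cup\mathcal H^+$.*

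Theorem 1.1 is proved in Sections 4 and 5.

**Theorem 1.2 (The tail constant as a modified gradient flux).** *We have the balance law*
$$\int_{\mathcal I^+}\Phi\,dU=G+\int_{\mathcal H^+}\psi\,d(r^2)\tag{1.7}$$
*and the estimates*
$$|I[\psi]-M_0G|\le C\delta N,\qquad|I[\psi]-M_0G_S|\le C\delta N(\Sigma)+2M_0N(\Sigma_c).\tag{1.8}$$

The second estimate does not require knowing the position of the horizon.

**Theorem 1.3 (Data with a sign).** *There is $\delta_0>0$, depending only on $|\mathbf e|/r_0$, with the following property. Suppose that $0<\delta\le\delta_0r_0$, that $n\phi\ge|\nabla^\Sigma\phi|$ on $\Sigma$, and that $\phi\ge0$ on $\Sigma_c$. Then $I[\phi]\ge\frac12M_0N>0$.*

Theorems 1.2 and 1.3 are proved in Section 6.

**Theorem 1.4 (Time-symmetric data).** *Fix $r_0$, $\mathbf e$ and $0\ne h\in C_c^\infty((1,2))$. Consider the time-symmetric data with bifurcation sphere $S$ and $r\phi=a\,h(r/L)$, where $a>0$. Then $G=0$. As $L\to\infty$ and $a^2/L\to0$,*
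$$I[\phi]=a^3\Big(\frac14\int_1^2h'(s)^2\int_s^2h(s')\,ds'\,ds+o(1)\Big).\tag{1.9}$$
*If $h\ge0$, then in this regime $I[\phi]\ge c_h\,\delta N>0$ for a constant $c_h>0$.*

Theorem 1.4 is proved in Section 7.

## 2. The geometric setting

We scale so that $r_0=1$. Except in Section 5, implicit constants depend only on $\Lambda$ and $\mathbf e$. We write $s_\pm=\max(\pm s,0)$.

Let $g=-\Omega^2du\,dv+r^2g_{\mathbb S^2}$, and set $\lambda=\partial_vr$, $\nu=\partial_ur$, $\theta=r\partial_v\phi$, $\zeta=r\partial_u\phi$. Define the renormalized Hawking mass $\varpi$, and $D,\kappa,\gamma$, by
$$D=1-\frac{2\varpi}r+\frac{\mathbf e^2}{r^2}=-\frac{4\lambda\nu}{\Omega^2},\qquad\kappa=\frac\lambda D,\qquad\gamma=-\frac\nu D.$$
Then $\Omega^2=4\kappa|\nu|=4\kappa\gamma D$. The system (1.4) gives (see [8, 14])
$$\partial_v\varpi=\frac{\theta^2}{2\kappa},\quad\partial_u\varpi=-\frac{\zeta^2}{2\gamma},\quad\partial_u\log\kappa=\frac{\zeta^2}{r\nu}=\frac{2\partial_u\varpi}{rD},\quad\partial_v\log\gamma=\frac{2\partial_v\varpi}{rD},\tag{2.1}$$
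$$\partial_u\theta=-\lambda\zeta/r,\qquad\partial_v\zeta=-\nu\theta/r,\tag{2.2}$$
$$\partial_u\partial_vr=-\frac{\Omega^2}{2r^2}\Big(\varpi-\frac{\mathbf e^2}r\Big),\qquad\partial_u\partial_v\log\Omega^2=-\frac{2\theta\zeta}{r^2}+\Omega^2\Big(\frac\varpi{r^3}-\frac{3\mathbf e^2}{2r^4}\Big).\tag{2.3}$$
For $f=r\psi$, equation (1.1) reads
$$\partial_u\partial_vf=-\tfrac14Vf,\qquad V=2\Omega^2r^{-3}(\varpi-\mathbf e^2/r).\tag{2.4}$$
The measure $d\sigma=\frac14V\,du\,dv=r^{-1}|\partial_u\partial_vr|\,du\,dv$ does not depend on the choice of null coordinates. Along $\Sigma$, oriented outwards, $dv>0>du$, and
$$\frac1{4\pi}\int n\psi\,d\mathrm{vol}=\int r^2(\partial_v\psi\,dv-\partial_u\psi\,du),\qquad N=\int r^2\big(|\partial_v\psi\,dv|+|\partial_u\psi\,du|\big).$$

We use the standard description of the exterior, which follows from (2.1), (2.3) and the extension principle [7, 8, 13].

* The outgoing rays from $\Sigma$ along which $r\to\infty$ are those starting outside a sphere $S_{\mathcal H}$. Their union is $\mathcal E$.
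* The outgoing ray from $S_{\mathcal H}$ is $\mathcal H^+$. Every ingoing ray in $\mathcal E$ reaches it within the development, with $\nu<0$.
* On $\mathcal E$ we have $\lambda>0>\nu$, $r\ge1$ and $M_0\le\varpi\le M_i$. On $\mathcal H^+$ we have $r\le r_+(M_i)$.

In particular, $V>0$ and $0<D\le1$ on $\mathcal E$.

Set $R=4\Lambda$. The timelike curve $\Gamma=\{r=R\}$ starts at a point $o\in\Sigma$. We normalize $u,v$ by $\kappa=\gamma=\frac12$ on $\Gamma$ and $u=v=0$ at $o$, and extend them regularly to negative values. Then $\Gamma=\{u=v\}$. Put
$$t=\tfrac12(u+v),\qquad x=\tfrac12(v-u),\qquad Q_T=\{u\ge T,\ v\ge T\}.$$

For $r\ge R$ we have $D\ge\frac12$. Integrating (2.1) from $\Gamma$ gives
$$\tfrac12\le\kappa,\gamma\le\tfrac12e^{\delta/\Lambda}\ \text{ in }Q_0\cap\{x\ge0\},\qquad\kappa,\gamma\le\tfrac12\ \text{ in }Q_0\cap\{x\le0\}.\tag{2.5}$$
The first bound for $\kappa$ also holds for $u\le0$. Hence $v\to\infty$ along $\Sigma$, and $Q_0$ is a full quadrant, with $\mathcal H^+$ at $u=\infty$. In $Q_0$ we have $r\approx1+x_+$.

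For $r\ge R$, (2.3) gives
$$0\le\partial_v\log|\nu|\lesssim\lambda/r^2.\tag{2.6}$$
Let $M$, $\nu_\infty$ and $\Phi$ be the limits of $\varpi$, $\nu$ and $f$ along outgoing rays. Bondi time is defined by $dU=2|\nu_\infty|du$, with $U=0$ at $u=0$. For $\psi=\phi$, (2.1) gives the mass loss formula $M'(U)=-\Phi'(U)^2$.

## 3. The potential on a self-gravitating background

For $m\in[M_0,\Lambda]$, let $D_m=1-2m/r+\mathbf e^2/r^2$. Let $r_m(x)$ solve $r_m'=D_m(r_m)$ with $r_m(0)=R$. The Reissner–Nordström potential is $V_m(x)=(D_mD_m'/r)|_{r=r_m(x)}>0$.

**Lemma 3.1.** *With $w=|\nu|\partial_v\varpi+\lambda|\partial_u\varpi|$, we have*
$$\iint_{Q_0\cap\{x\le0\}}w\,du\,dv+\int_\Gamma(\theta^2+\zeta^2)\,dt\lesssim\delta.$$

*Proof.* We use a Morawetz multiplier with an inverse power weight; compare [15]. By (2.1) and (2.2),
$$\partial_u\partial_v\varpi=-\frac{D\theta\zeta}r+\frac{\theta^2\zeta^2}{2\kappa r|\nu|}\ge-\frac wr,$$
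because $w=\frac D2(\gamma\theta^2/\kappa+\kappa\zeta^2/\gamma)\ge D|\theta\zeta|$. Therefore
$$\partial_u(r^{-3}\partial_v\varpi)+\partial_v(r^{-3}\partial_u\varpi)=3r^{-4}w+2r^{-3}\partial_u\partial_v\varpi\ge r^{-4}w.$$
Integrate over $\{0\le v\le u\le u_1\}$. The boundary term on $\Gamma$ is $-R^{-3}\int(\theta^2+\zeta^2)\,dt$. Each null side contributes at most $\delta$, since $\varpi$ is monotone along it. Now let $u_1\to\infty$. ∎

**Lemma 3.2.** *There is $c>0$ such that $\Omega^2\lesssim e^{-c(u-v)}$ in $Q_0\cap\{x\le0\}$. Consequently, $V$ (in $Q_0$) and all the $V_m$ are bounded by a function*
$$\bar V(x)=C(1+x)^{-3}\ \ (x\ge0),\qquad\bar V(x)=Ce^{2cx}\ \ (x\le0).$$

*Proof.* Let $b(r)=D_{M_0}'(r)$ and $c_0=\min_{[1,R]}b>0$. Since $\varpi\ge M_0$, (2.3) gives
$$\partial_u\partial_v\log\Omega^2\ge-2\theta\zeta/r^2+\kappa\,\partial_u(b(r)).$$
As $\partial_u\kappa\le0$, it follows that
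$$\partial_u\big[\partial_v\log\Omega^2-\kappa(b-c_0)\big]\ge-2|\theta\zeta|/r^2.$$
On $\Gamma$ we have $\partial_v\log\kappa=-\partial_u\log\kappa\ge0$ and $\partial_v\log|\nu|\ge\kappa b$. The bracket is therefore at least $c_0/2$ there. Integrate first in $u$ and then in $v$, using $\Omega^2\le1$ on $\Gamma$:
$$\log\Omega^2(u,v)\le-\frac{c_0}2(u-v)+2\iint_\Delta\frac{|\theta\zeta|}{r^2},\qquad\Delta=\{v\le v'\le u'\le u\}.$$
By (2.1), $\theta^2\zeta^2=2r|\nu|\,\partial_v\varpi\,|\partial_u\kappa|$. Also $\iint_\Delta|\partial_u\kappa|\le\frac12(u-v)$. By Cauchy–Schwarz and Lemma 3.1, the last integral is $\lesssim\sqrt{u-v}$. This proves the bound for $\Omega^2$.

For $x\ge0$, the bound for $V$ follows from (2.5). The bounds for $V_m$ are immediate, after decreasing $c$. ∎

**Lemma 3.3.** *Given $X,\epsilon>0$, the half-line $t\ge0$ splits into at most $C_{X,\epsilon}$ intervals, each of one of two types:*

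* *its length is at most $2X$; or*
* *there is $m\in[M_0,\Lambda]$ with $|V-V_m|\le\epsilon$ for all $t$ in the interval and all $|x|\le X$.*

*Moreover, uniformly in $r\ge R$, we have $\kappa\to\frac12$ as $v\to\infty$ and $\gamma\to\frac12$ as $u\to\infty$.*

*Proof.* Let $t_0\ge X$, and suppose that $\int_{\Gamma\cap\{|t-t_0|\le X\}}(\theta^2+\zeta^2)\,dt\le\eta$. We work in the square $[t_0-X,t_0+X]^2$ of the $(u,v)$-plane, with constants depending on $X$.

By (2.5), the linear system (2.2) has bounded coefficients. Its energy estimate, with $x$ as the evolution variable, gives $\iint(\theta^2+\zeta^2)\lesssim\eta$. Integrating (2.2) from $\Gamma$ then gives $\int\theta^2dv\lesssim\eta$ and $\int\zeta^2du\lesssim\eta$ on every null segment of the square.

Let $m=\varpi(t_0,t_0)$. Let $d>0$ be the minimum of $D_{m'}(r_{m'}(x))$ over $|x|\le X$ and $m'\in[M_0,\Lambda]$. As long as $D\ge d/2$ and $\kappa,\gamma\ge\frac14$, (2.1) yields
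$$\varpi=m+O(\eta),\qquad\kappa,\gamma=\tfrac12+O(\eta).$$
Then $\partial_vr=\frac12D_m(r)+O(\eta)$, so $r=r_m(x)+O(\eta)$. For small $\eta$ this improves the assumed bounds. By continuity in $|x|$, these estimates hold in the whole square, and so $V=V_m+O(\eta)$ there.

By Lemma 3.1, we can cut $\Gamma$ into $O(1+\delta/\eta)$ intervals on each of which $\int(\theta^2+\zeta^2)\le\eta$. On each of them $\varpi$ varies by at most $\eta$. Removing the $X$-neighborhoods of the endpoints gives the required splitting.

Finally, the estimates above show that $\kappa,\gamma\to\frac12$ on $0\le x\le X$ as $t\to\infty$. By (2.1), their logarithms change by $O(\delta/X)$ along the relevant rays beyond $x=X$. Since $X$ is arbitrary, the last claim follows. ∎

## 4. Integrability of the radiation field

### 4.1 The Riemann function

Let $\rho(x,y)=1+\min(|x|,|y|)$ if $xy>0$, and $\rho(x,y)=1$ otherwise. Then
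$$\rho(x,z)\rho(z,y)\le(1+|z|)\rho(x,y).$$
For a function $H(t,x)$ and a weight $E(x)\ge0$, put
$$\|H\|_y=\sup_x\frac1{\rho(x,y)}\int|H(t,x)|\,dt,\qquad[E]=\int(1+|x|)E\,dx.$$
Note that $[\bar V]\lesssim1$. Write $(K*H)(t,x)=\iint K(t-s,x,z)H(s,z)\,ds\,dz$. The inequality for $\rho$ shows that
$$\int|K(t,x,z)|\,dt\le A\rho(x,z)\quad\Longrightarrow\quad\|K*(EH)\|_y\le A[E]\,\|H\|_y.\tag{4.1}$$

**Lemma 4.1.** *Let $K_m(t,x,y)$ be the retarded fundamental solution of $\partial_t^2-\partial_x^2+V_m$. There is $A$ such that $\int|K_m|\,dt\le A\rho(x,y)$ for all $m\in[M_0,\Lambda]$.*

*Proof.* For $\operatorname{Re}z\ge0$, let $e^{\mp zx}j_\pm(x,z)$ be the Jost solutions of $(z^2-\partial_x^2+V_m)j=0$. Thus
$$j_+(x,z)=1+\int_x^\infty\Big(\int_0^{y-x}e^{-2zs}ds\Big)V_m(y)j_+(y,z)\,dy,$$
and symmetrically for $j_-$. Since $V_m>0$, the Volterra series exhibits $j_\pm(x,\cdot)$ as the Laplace transform of a positive measure on $[0,\infty)$. Its mass is $j_\pm(x,0)$, which is $\lesssim1+x_\mp$ because $[V_m]<\infty$.

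The Wronskian is $W(z)=2z+\int V_mj_+\,dy$. It has no zero in $\operatorname{Re}z\ge0$:

* $W(0)>0$.
* For imaginary $z$, the usual flux identity gives $|W|\ge2|z|$.
* A zero with $\operatorname{Re}z>0$ would give $-\partial_x^2+V_m$ an eigenvalue outside $[0,\infty)$.

We can write $W/(2z+2)=1+\hat k$, where $\hat k$ is the Laplace transform of some $k\in L^1(\mathbb R_+)$. The Paley–Wiener theorem [17] states that if $1+\hat k\ne0$ on $\operatorname{Re}z\ge0$, then $(1+\hat k)^{-1}-1$ is the transform of an $L^1(\mathbb R_+)$ function. Hence so is $1/W$. For each $m$, the bound now follows from
$$\hat K_m=e^{-z|x-y|}\,j_+(\max(x,y),z)\,j_-(\min(x,y),z)/W(z).$$

Finally, $[|V_{m'}-V_m|]\to0$ as $m'\to m$. By (4.1) and a Neumann series, the bound is locally uniform in $m$, and hence uniform. ∎

For $p,q\in Q_0$, write $q\le p$ if $p\in J^+(q)$. The Riemann function vanishes unless $q\le p$, and satisfies
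$$\mathcal R(p;q)=\mathbf 1_{q\le p}-\int_{p'\le p}\mathcal R(p';q)\,d\sigma(p')=\mathbf 1_{q\le p}-\int_{p'\ge q}\mathcal R(p;p')\,d\sigma(p').\tag{4.2}$$
Both equations have the same Volterra series. The function $\frac12\mathcal R$ is the retarded fundamental solution of $\partial_t^2-\partial_x^2+V$. Every solution of (2.4) in $Q_T$ satisfies
$$\begin{aligned}f(p)=\mathcal R(p;T,T)f(T,T)&+\int_T^\infty\mathcal R(p;T,v')\,\partial_vf(T,v')\,dv'\\&+\int_T^\infty\mathcal R(p;u',T)\,\partial_uf(u',T)\,du'.\end{aligned}\tag{4.3}$$

**Proposition 4.2.** *For all $q\in Q_0$, we have $\|\mathcal R(\cdot\,;q)\|_{x_q}\lesssim1$ and $|\mathcal R(\cdot\,;q)|\lesssim1$. Moreover, there are $T_1$ and a kernel $\mathcal K\ge0$ with $\int\mathcal K(t,x,y)\,dt\lesssim\rho(x,y)$ such that*
$$|\mathcal R(p;q)|\le\mathcal K(t_p-t_q,x_p,x_q)\qquad\text{for }q\in Q_{T_1}.$$

*Proof.* Choose $X$, and then $\epsilon$, so that $E=\epsilon\mathbf 1_{|x|\le X}+\bar V\mathbf 1_{|x|>X}$ satisfies $A[E]\le\frac12$.

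The potentials $V_m$ are uniformly bounded, so $|K_m|\lesssim1$ for $t\le1$. Hence there is $\ell>0$ with $[\bar V]\int_0^\ell|K_m|\,dt\le\frac12\rho$.

Apply Lemma 3.3, and cut the intervals of the first type into pieces of length at most $\ell$. This produces $O(1)$ consecutive intervals $J_j$. On each we choose $m$, arbitrarily if the interval came from the first type.

Let $H=\frac12\mathcal R(\cdot\,;q)$, $y=x_q$ and $H_j=H\mathbf 1_{t\in J_j}$. Duhamel's formula gives
$$H=K_m(t-t_q,x,y)-K_m*\big((V-V_m)H\big).$$
Restrict this to $t\in J_j$. Causality and (4.1) give
$$\|H_j\|_y\le A+A[\bar V]\sum_{i<j}\|H_i\|_y+\tfrac12\|H_j\|_y.$$
The factor $\frac12$ comes from $|V-V_m|\le E$ on intervals of the second type, and from the choice of $\ell$ on the others. The norms are finite on bounded intervals. On the last interval we first truncate in time. Induction on $j$ now gives $\|H\|_y\lesssim1$.

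By (4.2), $|\mathcal R|\lesssim1+\int\bar V(z)\rho(z,y)\,dz\lesssim1$.

Let $[T_1,\infty)$ be the last interval, with parameter $m$. Take for $\mathcal K$ twice the sum of the Neumann series built from $|K_m|$ and $E$. It converges by (4.1), and it dominates the series for $\mathcal R$. ∎

### 4.2 From the Cauchy hypersurface to the quadrant

In this subsection, $\Sigma$ denotes the part outside $S_{\mathcal H}$. Let $p_u\in\Sigma$ be the starting point of the outgoing ray $u$. Set
$$P(s)=\int_{\Sigma\cap\{r\ge s\}}r\big(|\partial_v\psi\,dv|+|\partial_u\psi\,du|\big),\qquad N_1=P(0).$$
Then $\int_0^\infty P\,ds=N$ and $N_1\le N$. Along $\Sigma$ we have $dr=\lambda\,dv+|\nu\,du|$. Since $\psi$ has compact support there, Hardy's inequality gives
$$|f|\le P(r),\qquad\int_{\Sigma\cap\{r\ge s\}}\big(|\partial_vf\,dv|+|\partial_uf\,du|\big)\le2P(s),\qquad\int_\Sigma r|\partial_vf|\,dv\le2N.\tag{4.4}$$

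Let $\mathcal D=\mathcal E\cap(\{u\le0\}\cup\{v\le0\})$. For $u\le0$, (2.6) gives
$$|\nu_\infty|\lesssim|\nu(p_u)|,\qquad\int|\partial_u\partial_vr|\,dv\lesssim\frac{|\nu(p_u)|}{r(p_u)}.\tag{4.5}$$
Consequently $\sigma(\{u'\le u\})\lesssim1/r(p_u)$. Also $\sigma(\{v\le0\})\le\int_0^\infty|\nu(u,0)|\,du\le R$. Hence $\sigma(\mathcal D)\lesssim1$.

For $p=(u,v)$, d'Alembert's formula reads
$$f(p)=f(p_u)+\int_{\Sigma\cap J^-(p)}\partial_vf\,dv-\int_{J^-(p)}f\,d\sigma.\tag{4.6}$$
Grönwall's inequality and (4.4) give $|f(u,v)|\lesssim P(r(p_u))$ in $\mathcal D$. Combining this with (4.5), we obtain
$$\int_{u\le0}|\Phi|\,dU\lesssim N,\qquad Z:=\int_{u\le0}r|f|\,d\sigma\lesssim\int_R^\infty\frac{P(s)}s\,ds\lesssim N.\tag{4.7}$$

Next integrate (2.4) from $\Sigma$ to the two sides of $Q_0$, recalling that $r$ decreases along ingoing rays. This gives
$$|f(o)|+\int_0^\infty|\partial_uf(u,0)|\,du+\int_0^\infty|\partial_vf(0,v)|\,dv\lesssim N_1,$$
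$$\int_0^\infty(1+v)|\partial_vf(0,v)|\,dv\lesssim N+Z\lesssim N.$$
Insert these bounds in (4.3), with $T=0$. We have $\rho(x,y)\le1+|x|$ and $\rho(x,y)\le(1+x_-)(1+y_+)$. Proposition 4.2 therefore yields
$$\sup_{\mathcal E}|f|\lesssim N_1,\qquad\int_{|x|}^\infty|f(t,x)|\,dt\lesssim\min\big\{(1+|x|)N_1,\ (1+x_-)N\big\}.\tag{4.8}$$
Let $x\to+\infty$. By Fatou's lemma, $\int_0^\infty|\Phi|\,du\lesssim N$. Since $dU\approx du$ for $u\ge0$, this and (4.7) prove (1.6).

## 5. The late-time tail

In this section, constants may depend on the spacetime and on $\psi$. We first show that data placed at bounded $x$ are eventually forgotten.

**Lemma 5.1.** *There is a function $\epsilon(\tau)\to0$ as $\tau\to\infty$ with the following property. Let $T\ge T_1$, let $H$ solve (2.4) in $Q_T$, and let $p=(u,v)\in Q_{T+\tau}$. Assume that $|H(T,T)|\le\alpha$ and $|\partial_uH(T+s,T)|\le\alpha e^{-cs}$ for $s\ge0$.*

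1. *If $|\partial_vH(T,T+s)|\le\alpha(1+s)^{-2}+b(s)$, then $|H(p)|\le\epsilon(\tau)\alpha+C\int_0^\infty b\,ds$.*
2. *If $|\partial_vH(T,T+s)|\le\alpha(1+s)^{-1}+\beta$ for $0\le s\le v-T$, then $|H(p)|\le(\epsilon(\tau)\alpha+C\beta)(1+x_+)$.*

*Proof.* Let $q\in Q_{T_1}$. Suppose that both null coordinates of $p$ and of $p'$ exceed those of $q$ by at least $\tau$. The first equation in (4.2) gives
$$|\mathcal R(p;q)-\mathcal R(p';q)|\le k(\tau,x_q),\qquad k(\tau,y):=\iint_{t\ge\tau/2}\bar V(z)\mathcal K(t,z,y)\,dt\,dz.$$
The function $\mathcal R(\cdot\,;q)$ is integrable along $x=x_q$. We may thus send $p'$ to infinity with $\mathcal R(p';q)\to0$, and conclude that $|\mathcal R(p;q)|\le k(\tau,x_q)$.

The function $k$ is bounded, and $k(\tau,y)\to0$ for each $y$. Part 1 follows from (4.3) and dominated convergence.

For part 2, we claim that
$$\int_T^\infty|\mathcal R(p;T,v')|\,dv'\lesssim1+x_+.\tag{5.1}$$
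The second equation in (4.2) gives
$$|\mathcal R(p;T,v')|\le|\mathcal R(p;v',v')|+\mathbf 1_{u<v'\le v}+\int_{T\le u''<v'\le v''}|\mathcal R(p;u'',v'')|\,d\sigma.$$
After integration in $v'$, the three terms are bounded by constant multiples of
$$\rho(x,0),\qquad x_+,\qquad\int_0^\infty z\bar V(z)\rho(x,z)\,dz.$$
This proves (5.1).

Now use (4.3). By (5.1), the term $\beta$ contributes at most $C\beta(1+x_+)$. Likewise, the term $\alpha(1+s)^{-1}$ on $s\ge Y$ contributes at most $C\alpha Y^{-1}(1+x_+)$. For fixed $Y$, all remaining terms are $o(1)\alpha$ as $\tau\to\infty$, as in part 1. Since $Y$ is arbitrary, part 2 follows. ∎

*Proof of the asymptotics in Theorem 1.1.*

**Step 1: upper bounds.** Compact support and (2.4) give $|\partial_vf(0,v)|\lesssim(1+v)^{-3}$.

The ray $v=0$ reaches $\mathcal H^+$ regularly, so $\partial_uf/\nu$ and $1/\kappa$ are bounded on it. Since $|\nu|=\Omega^2/4\kappa$, Lemma 3.2 gives $|\partial_uf(u,0)|+|\nu(u,0)|\lesssim e^{-cu}$.

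Define
$$B_0(T)=\sup_{Q_T}|f|,\qquad B_1(T)=\sup_{Q_T}\frac{|f|}{1+x_+}\le B_0(T).$$
Integrate (2.4) from the sides of $Q_0$ to those of $Q_T$, splitting each integral at $T/2$. For $T\ge1$ and $s\ge0$, we obtain
$$\begin{aligned}|\partial_vf(T,T+s)|&\lesssim\frac{1+\int_0^TB_0}{(T+s)^3}+\min\Big\{\frac{B_0(T/2)}{(1+s)^2},\frac{B_1(T/2)}{1+s}\Big\},\\|\partial_uf(T+s,T)|&\lesssim\big(B_1(T/2)+e^{-cT/2}\big)e^{-cs}.\end{aligned}\tag{5.2}$$
Since $r$ also solves (2.4), the same argument gives $|\nu(T+s,T)|\lesssim e^{-cs}$.

Part 1 of Lemma 5.1, with $\tau=T$, yields
$$B_0(2T)\le o(1)\big(B_0(T/2)+e^{-cT/2}\big)+CT^{-2}\Big(1+\int_0^TB_0\Big).$$
Hence $(2T)^{3/2}B_0(2T)\le o(1)\big(1+\sup_{s\le T}s^{3/2}B_0(s)\big)$, and so $B_0(T)\lesssim T^{-3/2}$. In particular, $B_0$ is integrable.

Part 2 now gives
$$B_1(2T)\le o(1)\big(B_1(T/2)+e^{-cT/2}\big)+CT^{-3},$$
and so $B_1(T)\lesssim T^{-3}$. Integrating (2.4) along an ingoing ray, and splitting at $u=v/2$, we conclude that in $Q_0$
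$$|f|\lesssim\frac{1+x_+}{(1+\min(u,v))^3},\qquad|\partial_vf|\lesssim(1+v)^{-3}.\tag{5.3}$$

**Step 2: null infinity.** For fixed $u$, Lemma 3.3 gives $r/v\to\frac12$ and $\frac14v^3V\to8M|\nu_\infty|$ as $v\to\infty$. Thus, for fixed $u_1$,
$$v^3\partial_vf(u_1,v)\to-4\int_{u\le u_1}M\Phi\,dU.$$
Continue the integration of (2.4) from $u_1$ to $u\le v$. The range $u'\le v/2$ contributes $O(v^{-3}\int_{u_1}^\infty B_0)$. By (5.3), the range $u'\ge v/2$ contributes $O(v^{-3}(1+x)^{-1})$. Since $u_1$ is arbitrary,
$$\partial_vf=v^{-3}\big(-4I+o(1)+O((1+x)^{-1})\big)\qquad\text{as }u\to\infty,\text{ uniformly in }v\ge u.\tag{5.4}$$
Integrate from $\Gamma$, where $f=O(u^{-3})$. This gives $\Phi=(-2I+o(1))u^{-2}$. Finally, $U/u\to1$ by Lemma 3.3.

**Step 3: bounded radius.** Fix $X$ and $\tau$. The function $H=f+8IT^{-3}r$ solves (2.4).

On the ray $u=T$, Lemma 3.3 gives $\lambda=\frac12+o(1)+O((1+x)^{-1})$ as $T\to\infty$. By (5.4), for $0\le s\le\tau+2X$,
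$$|\partial_vH(T,T+s)|\le T^{-3}\big(o(1)+C(1+s)^{-1}\big).$$
By Step 1, the other hypotheses of Lemma 5.1 hold with $\alpha=CT^{-3}$, where $C$ is independent of $\tau$ and $X$. Apply part 2 at the points with $v=T+\tau+2X$ and $x\le X$. We find
$$\limsup_{v\to\infty}\ \sup_{x\le X}|v^3\psi+8I|\lesssim(1+X)\,\epsilon(\tau).$$
Let $\tau\to\infty$. The estimate extends to $\mathcal H^+$ by continuity. ∎

## 6. Balance law for the modified gradient flux

*Proof of Theorem 1.2.* By (2.4), the one-form
$$\chi=\nu f\,du+r\,\partial_vf\,dv$$
is closed. A direct computation shows that
$$2\chi=r^2(\partial_v\psi\,dv-\partial_u\psi\,du)+d(r^2\psi).$$
Thus $\chi$ is the gradient current of [2], modified by an exact form. It follows that $2\int_{\Sigma_{p_u}}\chi=G_{p_u}-2r^2\psi|_{p_u}$. Along an outgoing ray, $2\chi=2\,d(r^2\psi)-\psi\,d(r^2)$.

Apply Stokes' theorem to the region bounded by $\Sigma$, the outgoing ray $u$, and an ingoing ray $v=v_\infty$. As $v_\infty\to\infty$, the integral of $2\chi$ along the ingoing ray tends to $-\int\Phi\,dU$. For any $v_1>0$ we obtain
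$$\int_{u'\le u}\Phi\,dU=G_{p_u}+\int_{p_u}^{(u,v_1)}\psi\,d(r^2)-2r^2\psi(u,v_1)-2\int_{v_1}^\infty r\,\partial_vf(u,v)\,dv.$$
By (5.3), the last two terms are $O(1/v_1)$, uniformly in $u\ge v_1$. Let $u\to\infty$, so that the ray tends to $\mathcal H^+$, and then let $v_1\to\infty$. This proves (1.7).

By (1.5) and (1.7),
$$I[\psi]-M_0G=\int_{\mathcal I^+}(M-M_0)\Phi\,dU+M_0\int_{\mathcal H^+}\psi\,d(r^2).$$
We have $0\le M-M_0\le\delta$. Along $\mathcal H^+$, the function $r^2$ is nondecreasing, and its total increase is at most $r_+(M_i)^2-1\lesssim\delta$. The first estimate in (1.8) now follows from (1.6).

For the second, note that the part of $\Sigma$ between $S$ and $S_{\mathcal H}$ lies in $\Sigma_c$. Therefore
$$|G-G_S|\le\big(r(S_{\mathcal H})^2-1\big)|\psi(S_{\mathcal H})|+|\psi(S_{\mathcal H})-\psi(S)|+N(\Sigma_c)\le C\delta N+2N(\Sigma_c).\qquad∎$$

*Proof of Theorem 1.3.* Take $\Lambda=M_0+1$ and $\delta_0=\min(1,M_0/2C)$. The hypotheses give $G\ge N$. By (1.8), $I[\phi]\ge(M_0-C\delta)N\ge\frac12M_0N$.

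Suppose that $N=0$. Then the data for $\phi$ vanish outside $S_{\mathcal H}$, so $\varpi(S_{\mathcal H})=M_i$. Since $1\le r(S_{\mathcal H})\le r_+(M_i)$, we get $D(S_{\mathcal H})\le0$. But $D>0$ on $\Sigma\setminus S$. Hence $S_{\mathcal H}=S$ and $\delta=0$, a contradiction. ∎

## 7. The tail constant for time-symmetric data

*Proof of Theorem 1.4.* The metric on $\Sigma$ is $D^{-1}dr^2+r^2g_{\mathbb S^2}$. The constraint equations reduce to the linear equation
$$\frac{d\varpi}{dr}=\tfrac12r^2D\Big(\frac{d\phi}{dr}\Big)^2,\qquad\varpi(1)=M_0.$$
We have $\int r^2(d\phi/dr)^2dr=\int(df/dr)^2dr$, where $f=r\phi$. Hence
$$\delta\le\frac{a^2}{2L}\int h'^2\to0.\tag{7.1}$$
The data therefore satisfy the assumptions of Section 1.5, and we may fix $\Lambda=M_0+1$. Clearly $G=0$, $N_1\lesssim a$ and $N\approx aL$. Also $P(s)=0$ for $s\ge2L$. Here constants may depend on $h$.

**Step 1: the radiation field.** By time symmetry, $\lambda\,dv=\nu\,du=\frac12dr$ and $\partial_vf\,dv=\frac12df$ along $\Sigma$.

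For $u\le0$, (4.6) gives
$$\Phi=\tfrac12f(p_u)-\int_{u'\le u}f\,d\sigma.$$
The last term is $O(a/r(p_u))$, and it vanishes if $r(p_u)\ge2L$. Its $L^1(dU)$ norm is therefore $O(a\log L)$.

For $u\ge0$, let $\underline p_u\in\Sigma$ be the starting point of the ingoing ray $v=u$. Integrating (2.4) gives
$$\Phi=-\tfrac12f(\underline p_u)+f(u,u)-\int_{u'\le u\le v}f\,d\sigma.$$
By (4.8), the second term has $L^1$ norm $O(a)$. By Fubini's theorem, (4.7) and (4.8), the third has $L^1$ norm at most a constant times
$$Z+\int_0^\infty\frac{a\min(1+x,L)}{(1+x)^2}\,dx\lesssim a\log L.$$

By (2.5) and (2.6), the radius of $p_u$ or $\underline p_u$ equals $(1+o(1))|U|$ on the support of the corresponding main term. Consequently
$$\tilde\Phi(s):=a^{-1}\Phi(Ls)\ \longrightarrow\ \Phi_*(s):=-\tfrac12\operatorname{sgn}(s)\,h(|s|)\qquad\text{in }L^1(\mathbb R).$$
In particular, the primitives $\tilde\Psi(s)=\int_{-\infty}^s\tilde\Phi$ converge uniformly to $\Psi_*(s)=\frac12\int_{|s|}^\infty h$.

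**Step 2: the radiated energy.** The mass loss formula and (7.1) give
$$\int\tilde\Phi'^2\le\frac L{a^2}\,\delta\le\frac12\int h'^2=\int\Phi_*'^2.$$
By Step 1, $\tilde\Phi'$ converges to $\Phi_*'$ in distributions, and hence weakly in $L^2$. The displayed bound on the norms makes the convergence strong.

**Step 3: the constant.** Let $M_f=\lim_{U\to\infty}M(U)$. Integrating by parts with $M'=-\Phi'^2$, we find
$$I[\phi]=M_f\int\Phi\,dU+a^3\int\tilde\Psi\,\tilde\Phi'^2\,ds.$$
Since $G=0$, (1.7) and (4.8) bound the first term by $C\delta N_1\lesssim a^3/L$. By Steps 1 and 2, the last integral tends to
$$\int\Psi_*\Phi_*'^2\,ds=\frac14\int_1^2h'(s)^2\int_s^2h(s')\,ds'\,ds.$$
This proves (1.9). If $h\ge0$, the limit is positive. Since $\delta N\lesssim a^3$, the last assertion follows. ∎

## References

1. Y. Angelopoulos, S. Aretakis, D. Gajic, *Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes*, Adv. Math. 323 (2018).
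2. Y. Angelopoulos, S. Aretakis, D. Gajic, *Asymptotics for scalar perturbations from a neighborhood of the bifurcation sphere*, arXiv:1802.05692.
3. Y. Angelopoulos, S. Aretakis, D. Gajic, *Price's law and precise late-time asymptotics for subextremal Reissner–Nordström black holes*, Ann. Henri Poincaré 24 (2023).
4. Y. Angelopoulos, S. Aretakis, D. Gajic, *Late-time tails and mode coupling of linear waves on Kerr spacetimes*, arXiv:2102.11884.
5. S. Aretakis, *Late-time asymptotics for scalar perturbations from hypersurfaces with a static end*, arXiv:2611.37146.
6. P. Bizoń, T. Chmaj, A. Rostworowski, *Late-time tails of a self-gravitating massless scalar field, revisited*, arXiv:0812.4333.
7. M. Dafermos, *Spherically symmetric spacetimes with a trapped surface*, Class. Quantum Grav. 22 (2005).
8. M. Dafermos, I. Rodnianski, *A proof of Price's law for the collapse of a self-gravitating scalar field*, Invent. Math. 162 (2005).
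9. I. Egorova, E. Kopylova, V. Marchenko, G. Teschl, *Dispersion estimates for one-dimensional Schrödinger and Klein–Gordon equations revisited*, arXiv:1411.0021.
10. D. Gajic, L. Kehrberger, *Linear and nonlinear late-time tails on dynamical black hole spacetimes via time integrals*, arXiv:2511.23242.
11. O. Gautam, *Late-time tails and mass inflation for the spherically symmetric Einstein–Maxwell–scalar field system*, arXiv:2412.17927.
12. P. Hintz, *A sharp version of Price's law for wave decay on asymptotically flat spacetimes*, Comm. Math. Phys. 389 (2022).
13. J. Kommemi, *The global structure of spherically symmetric charged scalar field spacetimes*, Comm. Math. Phys. 323 (2013).
14. J. Luk, S.-J. Oh, *Strong cosmic censorship in spherical symmetry for two-ended asymptotically flat initial data I*, Ann. of Math. 190 (2019).
15. J. Luk, S.-J. Oh, *Strong cosmic censorship in spherical symmetry for two-ended asymptotically flat initial data II*, Ann. PDE 5 (2019).
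16. J. Luk, S.-J. Oh, *Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions*, arXiv:2404.02220.
17. R. Paley, N. Wiener, *Fourier Transforms in the Complex Domain*, Amer. Math. Soc. (1934).
18. R. H. Price, *Nonspherical perturbations of relativistic gravitational collapse I*, Phys. Rev. D 5 (1972).
19. R. H. Price, L. M. Burko, *Late time tails from momentarily stationary, compact initial data in Schwarzschild spacetimes*, Phys. Rev. D 70 (2004).
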